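\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tw}{tw}
\numberwithin{equation}{section}

\begin{document}

\title[Braided satellites and positive braids]{Braided satellites that are positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito characterized the satellites that are closures of positive braids containing a full twist. For braided satellites of non-trivial knots we remove the full twist. If such a satellite is a positive braid link, then its companion $C$ is a positive braid knot and its pattern is a positive braid with at least $2g(C)+b(C)-1$ full twists. The converse holds whenever the braid index $b(C)$ is attained by a positive braid. For cables no such assumption is needed: the $(p,q)$-cable of $C$ is a positive braid link if and only if $C$ is the closure of a positive braid with at most $q/p$ crossings. As an application, we characterize the unknot and the trefoil by the braid positivity of one satellite.
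\end{abstract}

\maketitle

\section{Introduction}

A braid is \emph{positive} if it can be written in the Artin generators $\sigma_1,\ldots,\sigma_{n-1}$ without inverses, and its closure is then a \emph{positive braid link}. Let $\Delta$ denote the half twist. We say that a braid \emph{contains at least $k$ full twists} if it is conjugate to $\Delta^{2k}\beta$ with $\beta$ positive, and that it \emph{contains a half twist} if it is conjugate to $\Delta\beta$ with $\beta$ positive. Following \cite{It}, the closure of a braid that contains a full twist is called a \emph{fully positive braid link}.

The \emph{satellite} $C_P$ with companion $C=C_1\cup\cdots\cup C_m$ and pattern $P=(P_1,\ldots,P_m)$ is obtained by placing the link $P_i\subset S^1\times D^2$ in a tubular neighborhood of $C_i$, using the Seifert framing. No $P_i$ may lie in a ball. The pattern $P_i$ is \emph{braided} if it is a closed braid, and \emph{trivial} if it is a closed $1$-braid.

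Ito \cite[Theorem 1.2]{It} proved that a satellite of a non-trivial knot $C$ is a fully positive braid link exactly when $C$ is one and the pattern is a braid with at least $2g(C)+2b(C)-1$ full twists. Here $g$ is the genus and $b$ is the braid index. He also treats companions with several components, and positive braids with fractional Dehn twist coefficient greater than one. In each case the twisting is used to move the companion torus off the braid axis. For related results on full twists see \cite{dP,dPLP}.

Much less is known for arbitrary positive braids. Krishna \cite{Kr} showed that the $(p,\pm1)$-cable of a non-trivial knot is never a positive braid knot. Ito \cite[Appendix]{It} and Lewark \cite{Le} excluded further patterns by the second coefficient of the Alexander polynomial. The conditions on the pattern in these results do not depend on the companion.

The purpose of this paper is to find how much a braided pattern has to twist when the satellite is only assumed to be a positive braid link.

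\begin{theorem}[Braided satellites that are positive braid links]
\label{theorem:main}
Let $C=C_1\cup\cdots\cup C_m$ be a non-split link and let $P=(P_1,\ldots,P_m)$ be a braided pattern. Assume that $C_i$ is knotted whenever $P_i$ is non-trivial. Then (a) implies (b).
\begin{itemize}
\item[(a)] $C_P$ is a positive braid link.
\item[(b)] $C$ is a positive braid link, and each $P_i$ contains at least $2g(C_i)+b(C_i)-1$ full twists.
\end{itemize}
If $C$ is the closure of a positive braid in which every $C_i$ with non-trivial pattern has $b(C_i)$ strands, then (a) and (b) are equivalent.
\end{theorem}

For a positive braid knot $K$, let $b^+(K)$ and $c^+(K)$ be the least number of strands and the least number of crossings of a positive braid with closure $K$. Since the Bennequin surface of such a braid is a fiber \cite{Sta},
\begin{equation}
\label{eqn:c-plus}
c^+(K)=2g(K)+b^+(K)-1\ \geq\ 2g(K)+b(K)-1 .
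\end{equation}
For a positive braid knot $C$, the last hypothesis of Theorem \ref{theorem:main} reads $b^+(C)=b(C)$. It holds for all fully positive braid knots \cite{FW}, hence for positive torus knots and Lorenz knots, and for all positive braid knots of braid index at most three \cite{St2}. It fails for two $16$-crossing knots found by Stoimenow \cite{St1}. For cables we can dispense with it.

\begin{theorem}[Characterization of cable positive braid links]
\label{theorem:cable}
Let $C$ be a non-trivial knot, $p\geq2$ and $q\in\Z$. The $(p,q)$-cable of $C$ is a positive braid link if and only if $C$ is a positive braid knot and $q\geq p\,c^+(C)$.
\end{theorem}

To the best of our recollection this criterion has been conjectured by Krishna. Generalizations of her theorem, in joint work with Hedden, are announced in \cite{Kr}.

Without a full twist, the pattern need not be braided even if the satellite is prime. For non-trivial positive braid knots $C,C'$ and large odd $q$, the $(2,q)$-cable of $C\#C'$ is a positive braid knot and a non-braided satellite of $C$. However, half of a full twist already rules this out.

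\begin{theorem}[A half twist forces a braided pattern]
\label{theorem:half}
Let $P$ be an arbitrary pattern. If $C_P$ is the closure of a braid that contains a half twist, then $P_i$ is braided for every knotted component $C_i$, suitably oriented.
\end{theorem}

The number $2g+b-1$ is at least three for every non-trivial knot. The right-handed trefoil is the only positive braid knot of genus one, so for all other non-trivial positive braid knots the number is at least five. This gives the following counterparts of the two characterizations in \cite[Section 1]{It}.

\begin{corollary}
Let $P$ be a positive braid on at least two strands that does not contain three full twists. A knot $K$ is the unknot if and only if $K_P$ is a positive braid link.
\end{corollary}

\begin{corollary}
Let $P$ be a braid on at least two strands that contains three full twists but not five. A non-trivial knot $K$ is the right-handed trefoil if and only if $K_P$ is a positive braid link.
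\end{corollary}

For instance, no non-trivial knot has a braid positive $(2,5)$-cable, and only the right-handed trefoil has a braid positive $(2,7)$-cable.

These results stop short of a description of all satellite positive braid links. We do not classify the non-braided patterns, and we say nothing about patterns on unknotted components, which behave differently already in the presence of full twists \cite{dPLP}. For braided satellites of non-trivial knots one case remains, namely $b^+(C)>b(C)$ with a non-periodic pattern. There $2g(C)+b(C)-1$ full twists are necessary and $c^+(C)$ are sufficient. We show in Proposition \ref{proposition:equivalence} that $c^+(C)$ full twists are always necessary if and only if the following has a positive answer.

\begin{question}
\label{question:index}
Let a positive braid knot $K$ be a closed $p$-braid in a neighborhood of a non-trivial knot $C$. Is $b^+(K)\geq p\,b^+(C)$?
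\end{question}

Our proof does not try to position the companion torus with respect to the braid axis. It uses closed orbits of the monodromy, which were first studied as knots by Birman and Williams \cite{BW}. The paper is arranged as follows.

In Section \ref{Section:satellite} we fix framings and prove the easy implications.

In Section \ref{Section:orbits} we show that a positive braid link stays one when periodic orbits of its pattern are added as new components. This gives the positivity of the companion and Theorem \ref{theorem:half}.

In Section \ref{Section:FDTC} we bound the fractional Dehn twist coefficient of the monodromy of a positive braid link from above (Theorem \ref{theorem:FDTC}). This bound is the source of the twisting of the pattern.

In Section \ref{Section:criterion} we show that a pseudo-Anosov braid with no positive conjugate has a periodic orbit that rotates negatively.

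In Section \ref{Section:pattern} we add such an orbit to the satellite, contradict the bound of Section \ref{Section:FDTC}, and so finish the proofs of Theorems \ref{theorem:main} and \ref{theorem:cable}.

\section{Braided satellites and their framings}
\label{Section:satellite}

\subsection{Framings}

All links are oriented, and $\nu(L)$ is an open tubular neighborhood of $L$. A positive crossing of a braid is a counterclockwise half turn of two points of the plane. We often use that a sublink of a positive braid link is a positive braid link. For a knot $K$ we put
\[ f(K)=2g(K)+b(K)-1 .\]

Let $V$ be a closed tubular neighborhood of a non-trivial knot $C$. The \emph{$k$-framing} is the identification $V=S^1\times D^2$ in which $S^1\times\{*\}$ has linking number $k$ with $C$. A closed braid $\ell\subset V$ is read in each framing as a conjugacy class of braids. If it reads $\alpha$ in the $0$-framing, then it reads $\Delta^{-2k}\alpha$ in the $k$-framing. Thus the pattern contains at least $k$ full twists if and only if, in the $k$-framing, it is conjugate to a positive braid.

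The manifold $V\setminus\nu(\ell)$ is irreducible, and $\partial V$ is incompressible on both sides. Hence replacing a knotted component $C$ of a link by $\ell$ does not affect whether the link is split.

Suppose that a knot $K\subset V$ is a closed $p$-braid with exponent sum $e$ in the $k$-framing. Pushing $K$ off itself by a constant vector of $D^2$ gives the \emph{blackboard framing} of $K$. It is the $(p^2k+e)$-framing.

\begin{lemma}
\label{lemma:framing}
If $k=f(C)$, then $f(K)\geq p^2k+e$.
\end{lemma}
\begin{proof}
Let $K_0$ be the satellite of the unknot with the same pattern. It is a closed $p$-braid with exponent sum $e+p(p-1)k$, so Bennequin's inequality \cite{Be} gives $2g(K_0)-1\geq e+p(p-1)k-p$. We also have $g(K)\geq pg(C)+g(K_0)$ by Schubert \cite{Sc}. Since $C$ is non-trivial and the pattern is braided, $b(K)=pb(C)$ by Williams \cite{Wil}. Therefore
\[ f(K)\geq p\bigl(2g(C)+b(C)-1\bigr)+p(p-1)k+e=p^2k+e. \qedhere \]
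\end{proof}

\subsection{Reducible patterns}
\label{Section:reducible}

Every braid is periodic, pseudo-Anosov or reducible \cite{FLP}. A periodic braid is conjugate to a rigid rotation of the disk, with at most one puncture at the center.

Let $\ell\subset V$ read as a reducible braid $\alpha$ in some framing. One orbit of reducing curves suspends to the boundary of a solid torus $V'\subset V$. Its core $K$ is a closed braid in $V$, and $\ell\cap V'$ is a closed braid in $V'$. The \emph{exterior braid} $\alpha_{\rm ext}$ is obtained by replacing $\ell\cap V'$ with $K$. The \emph{interior braid} $\alpha_{\rm int}$ is $\ell\cap V'$ read in the blackboard framing of $K$. Both have fewer strands than $\alpha$.

Up to conjugacy, $\alpha$ is recovered by replacing the strands of $K$ in $\alpha_{\rm ext}$ with parallel strands and inserting $\alpha_{\rm int}$ at one place. This is the regular form of \cite{GW,It}. In particular, \emph{if $\alpha_{\rm ext}$ and $\alpha_{\rm int}$ are conjugate to positive braids, then so is $\alpha$.}

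\subsection{Satellites with many full twists}

The following construction is that of \cite[Section 2]{It}.

\begin{proof}[Proof of Theorem \ref{theorem:main} (b) $\Rightarrow$ (a) and of the `if' part of Theorem \ref{theorem:cable}]
Take a positive braid with closure $C$ in which $C_i$ has $k_i$ self-crossings. The framing of $C_i$ given by the diagram is the $k_i$-framing. If $P_i$ contains at least $k_i$ full twists, it reads as a positive braid in this framing. Replace the strands of each $C_i$ by parallel strands and insert this braid. The result is a positive braid with closure $C_P$. In Theorem \ref{theorem:main} we can take $k_i=f(C_i)$ whenever $P_i$ is non-trivial, and in Theorem \ref{theorem:cable} we take $k_1=c^+(C)$.
\end{proof}

\section{Closed orbits of positive braid links}
\label{Section:orbits}

\subsection{A flow whose closed orbits are positive braids}

It is well known that the solutions of a second order equation cross each other only positively; see \cite{GVV}. We build such an equation around a given positive braid.

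Let $L$ be the closure of a positive word $\beta$ on $n\geq2$ strands in which every generator occurs. Draw its diagram as the graphs of smooth functions $u_1,\ldots,u_n:\R\to\R$ that are permuted by $t\mapsto t+1$ and cross pairwise transversally. We arrange that on $[0,\frac14]$ they are constants $x_1<\cdots<x_n$ with $x_1<0<x_n$. Put $\kappa=4\pi$. If $\beta$ contains a half twist, we conjugate $\beta$ and draw this half twist on $[\frac12,\frac34]$ by the functions $x_j\cos\kappa t$.

Consider the equation
\begin{equation}
\label{eqn:ODE}
u''+\kappa^2u=h(t,u,u'),\qquad h(t,x,y)=\sum_{j=1}^n\chi\bigl(x-u_j,\,y-u_j'\bigr)\,\bigl(u_j''+\kappa^2u_j\bigr).
\end{equation}
Here $\chi:\R^2\to[0,1]$ is smooth, $\chi(0,0)=1$, and its support is so small that the summands have disjoint supports. The function $h$ is $1$-periodic in $t$, and every $u_j$ is a solution.

To a solution we attach $z=\kappa u-iu'$. We identify $\R/\Z\times\C$ with the complement of the braid axis $A$ in $S^3\subset\C^2$ by normalizing $(e^{2\pi it},z)$. Near $A$ we have $h=0$, so the equation reads $z'=i\kappa z$ and its flow is a linear flow of $\C^2$. Hence \eqref{eqn:ODE} defines a smooth flow $Y$ on $S^3$, for which $A$ and the components of $L$ are closed orbits. Blowing up $L$, we regard $Y$ as a flow on the exterior $M$ of $L$.

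\begin{lemma}
\label{lemma:flow}
{\ }
\begin{itemize}
\item[(i)] If $\omega$ is a closed orbit of $Y$ in the interior of $M$, then $L\cup\omega$ is the closure of a positive braid. This braid contains a half twist if $\beta$ does.
\item[(ii)] Assign a positive integer $a_K$ to each component $K$ of $L$. Then the class $\sum_Ka_K\lk(\cdot,K)\in H^1(M)$ is represented by a fibration $M\to S^1$ that is positively transverse to $Y$. If $\beta$ contains a half twist, it suffices that the $a_K$ are non-negative and not all zero.
\end{itemize}
\end{lemma}
\begin{proof}
For two distinct solutions, the difference of the attached functions $z$ never vanishes. It lies on the imaginary axis exactly when the two graphs cross, and then it crosses this axis counterclockwise. So all crossings are positive. Moreover, on an interval with $k$ crossings the argument of the difference increases by at least $(k-1)\pi$. If $\beta$ contains a half twist, then $h=0$ on $[\frac12,\frac34]$, and any two solutions cross exactly once on $[\frac12,\frac34)$.

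This proves (i) for $\omega\neq A$. The link $L\cup A$ is the closure of $\beta\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n$, and $\Delta\sigma_n\cdots\sigma_1$ is the half twist on $n+1$ strands. So (i) holds for $A$ too.

For (ii), we claim that every solution $u$ meets some $u_j$ on $[0,1]$. Otherwise the number of strands below $u$ is constant. Since every generator occurs in $\beta$, this number is $0$ or $n$, and by symmetry we assume it is $n$. On $[0,\frac14]$ the function $v=u-x_n$ is positive and $v''+\kappa^2v=h-\kappa^2x_n\leq0$. This contradicts
\[ \int_0^{1/4}(v''+\kappa^2v)\sin\kappa t\,dt=\kappa\bigl(v(0)+v(\tfrac14)\bigr)>0 .\]

The class in (ii) is represented by $\Phi=\arg\prod_j(z-z_j(t))^{a_j}$, where $z_j$ is attached to $u_j$ and $a_j$ is the weight of its component. The map $\Phi$ extends continuously over $A$ and $\partial M$. By the above, there is $s>0$ such that $\Phi$ increases by at least $1$ along every orbit segment of length $s$ off $A\cup\partial M$. By continuity this holds on all of $M$. Approximate $\Phi$ by a smooth map and average it over the segments of length $s$, as in the theory of cross sections \cite{Fr2}. The resulting map has positive derivative along $Y$, so it is the required fibration.
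\end{proof}

\subsection{Nielsen-Thurston flows}

Let a compact orientable $3$-manifold fiber over $S^1$ with fibers of negative Euler characteristic. The \emph{Nielsen-Thurston flow} is the suspension of the Nielsen-Thurston representative of the monodromy. On a Seifert piece of the JSJ decomposition its orbits are the Seifert fibers, and on a hyperbolic piece it is a pseudo-Anosov suspension.

\begin{definition}[Unremovable orbit]
A closed orbit of this flow is \emph{unremovable} if it lies in the interior of a hyperbolic piece or is an exceptional fiber of a Seifert piece.
\end{definition}

We use this notion only for link exteriors in $S^3$. The periodic points on an unremovable orbit have non-zero index. They are alone in their periodic Nielsen classes, and they collapse neither to points of lower period nor to the boundary \cite[Lemma 1.1 and Proposition 1.5]{Bo}. By the isotopy stability theorem, the strong Nielsen class of such an orbit is present in every isotopic homeomorphism. In terms of suspensions this says the following.

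\begin{theorem}\cite{AF,Ha,Bo}
\label{theorem:stability}
An unremovable orbit is isotopic, as an oriented knot in the fibered manifold, to an interior closed orbit of any flow that is positively transverse to the fibration.
\end{theorem}

Together with Lemma \ref{lemma:flow}, applied with all $a_K=1$, this gives:

\begin{corollary}
\label{corollary:adding}
Let $L$ be a non-split positive braid link and let $\omega$ be an unremovable orbit of its fibration. Then $L\cup\omega$ is a positive braid link. If $L$ is the closure of a braid that contains a half twist, then so is $L\cup\omega$.
\end{corollary}

A rational class in $H^1$ is \emph{fibered} if a positive multiple is represented by a fibration. We need three standard facts.

\begin{theorem}
\label{theorem:cones}
Let $M$ fiber over $S^1$ with fibers of negative Euler characteristic.
\begin{itemize}
\item[(i)] \cite{Th,EN} A fibered class restricts to a fibered class on each piece obtained by cutting $M$ along an incompressible torus.
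\item[(ii)] \cite{Th} The fibered classes are the rational points of finitely many disjoint open convex rational polyhedral cones, the \emph{fibered cones}.
\item[(iii)] \cite{Fr1} If $M$ is hyperbolic or Seifert fibered, then the classes in one fibered cone have the same oriented Nielsen-Thurston flow, up to isotopy and reparametrization.
\end{itemize}
\end{theorem}

In the Seifert case, (iii) holds because a fibered class does not vanish on the regular fiber.

\subsection{Positivity of the companion}

In this subsection $V$ is a neighborhood of a non-trivial knot $C$, and $L$ is a non-split positive braid link disjoint from $\partial V$. We assume that $\ell=L\cap V$ is a closed braid in $V$ with $w\geq2$ strands. Put $W=V\setminus\nu(\ell)$, and let $\tau\in H^1(W)$ be the winding number in $V$. The manifold $W$ is fibered in two ways, by the punctured meridian disks and by the fibers of $L$.

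\begin{lemma}
\label{lemma:cone}
The classes $\tau$ and $\lk(\cdot,L)|_W$ lie in the same fibered cone of $W$.
\end{lemma}
\begin{proof}
The link $\ell$ is a non-split positive braid link. Some JSJ piece of the exterior of $C$ is hyperbolic or is a torus knot exterior. Hence the fibration of $\ell$ has an unremovable orbit $\eta$ outside $V$. As $\eta$ crosses the fibers positively, $\lk(\eta,\ell)>0$, and so $d=\lk(\eta,C)>0$.

By Corollary \ref{corollary:adding}, $\ell\cup\eta$ is a non-split positive braid link. By Lemma \ref{lemma:flow} (ii), the class $a\lk(\cdot,\ell)+a'\lk(\cdot,\eta)$ is fibered on its exterior for all integers $a,a'>0$. By Theorem \ref{theorem:cones} (i), its restriction
\[ a\lk(\cdot,\ell)+a'd\,\tau \]
is fibered on $W$. This is also true for $a'=0$, because $\ell$ is fibered, and for $a=0$, because $\ell$ is braided. So every rational point of the closed segment from $\lk(\cdot,\ell)$ to $\tau$ is fibered. By Theorem \ref{theorem:cones} (ii) the segment lies in one cone.

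Finally, $\lk(\cdot,L)|_W=\lk(\cdot,\ell)+k\tau$, where $wk=\lk(\ell,L\setminus\ell)\geq0$.
\end{proof}

\begin{proposition}
\label{proposition:pattern-orbit}
Let $\omega\subset W$ be one of the following closed braids in $V$.
\begin{itemize}
\item[(i)] The braid of $\ell$ is pseudo-Anosov, and $\omega$ is traced by an interior periodic orbit of the pseudo-Anosov map.
\item[(ii)] The braid of $\ell$ is periodic, and $\omega$ is an exceptional fiber of $W$.
\end{itemize}
Then $L\cup\omega$ is a positive braid link.
\end{proposition}
\begin{proof}
In the JSJ decomposition of the exterior of $L$, the manifold $W$ is a hyperbolic piece in case (i) and lies in a Seifert piece in case (ii). By Lemma \ref{lemma:cone} and Theorem \ref{theorem:cones} (iii), $\omega$ with its orientation is an unremovable orbit for $L$. Now apply Corollary \ref{corollary:adding}.
\end{proof}

\begin{proposition}
\label{proposition:companion}
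The link $(L\setminus\ell)\cup C$ is a positive braid link.
\end{proposition}
\begin{proof}
We use induction on $w$, for all $C$ and $L$ at once. If some component of $\ell$ has one strand, it is isotopic in $V$ to $C$, and we delete the other components of $\ell$. So assume that there is no such component.

If the braid is periodic, it is then a rotation whose center is not a puncture and whose angle is not a multiple of $2\pi$. So $C$ is an exceptional fiber of $W$. We add it by Proposition \ref{proposition:pattern-orbit} and delete $\ell$.

If the braid is pseudo-Anosov, collapse the boundary of the disk to a point. The resulting map of the sphere has Lefschetz number two, and each of its fixed points has index at most one. So it has a second fixed point, which is not a puncture. We add its orbit, a closed $1$-braid, and delete $\ell$.

If the braid is reducible, let $V'$ and $K$ be as in Section \ref{Section:reducible}. The knot $K$ is non-trivial, so by induction we may replace $\ell\cap V'$ with $K$. This lowers $w$, and we apply the induction hypothesis again.
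\end{proof}

\subsection{Braids that contain a half twist}

\begin{proof}[Proof of Theorem \ref{theorem:half}]
Let $V$ be the neighborhood of $C_i$, and put $\ell=C_P\cap V$ and $W=V\setminus\nu(\ell)$. The torus $\partial V$ is incompressible in the exterior of $\ell$. Deleting strands shows that $\ell$ is the closure of a braid that contains a half twist. As in Lemma \ref{lemma:cone}, its fibration has an unremovable orbit $\eta$ outside $V$.

By Corollary \ref{corollary:adding}, $\ell\cup\eta$ is also the closure of a braid that contains a half twist. Hence every component of $\ell$ links $\eta$ positively. We can therefore orient $C_i$ so that $d=\lk(C_i,\eta)>0$, and then every component of $\ell$ has positive winding number in $V$.

By the last sentence of Lemma \ref{lemma:flow}, the class $\lk(\cdot,\eta)$ is fibered on the exterior of $\ell\cup\eta$. So its restriction $d\tau$ is fibered on $W$. This class vanishes on the meridians of $\ell$, so the fibration extends to a fibration of $V$ positively transverse to $\ell$. The fibers of a solid torus are meridian disks, so $\ell$ is a closed braid.
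\end{proof}

\section{Fractional Dehn twist coefficients of positive braid links}
\label{Section:FDTC}

Let $L$ be a fibered link whose fiber $\Sigma$ has negative Euler characteristic, and let $\phi$ be its monodromy, fixing $\partial\Sigma$ pointwise. Let $K$ be a component with meridian $\mu$ and Seifert longitude $\lambda$, and put $r=\lk(K,L\setminus K)$.

Fix a lift $\widetilde K$ of $K$ to the universal cover of $\Sigma$. Let $T$ be the deck transformation that goes once along $\widetilde K$, and let $\widetilde\phi$ be the lift of $\phi$ that fixes $\widetilde K$ pointwise. The other boundary lines of the universal cover form a linearly ordered set $\mathcal B$: of two disjoint essential arcs that start on $\widetilde K$, the one that starts earlier ends on a smaller or equal element. Both $T$ and $\widetilde\phi$ preserve this order, and they commute.

The \emph{fractional Dehn twist coefficient} $\tw(K)$ is the translation number of $\widetilde\phi$ on $\mathcal B$, in units of $T$. We use two standard properties; see \cite{HKM,IK}.
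\begin{itemize}
\item[(T1)] If $\widetilde\phi^{\,m}(B)\leq T(B)$ for some $B\in\mathcal B$ and $m>0$, then $\tw(K)\leq1/m$.
\item[(T2)] Suppose that a closed orbit of the Nielsen-Thurston flow on $\partial\nu(K)$ has class $p\lambda+q\mu$. It runs $p$ times along $K$ and crosses $\Sigma$ exactly $q+pr>0$ times, and $\tw(K)=p/(q+pr)$.
\end{itemize}
With these conventions the right-handed trefoil has $\tw=1/6$.

\begin{theorem}[Upper bound for the twisting]
\label{theorem:FDTC}
Let $K$ be a knotted component of a non-split positive braid link $L$. Then
\[ \tw(K)\leq\frac1{c^+(K)+\lk(K,L\setminus K)} .\]
Consequently, if a closed orbit of the Nielsen-Thurston flow on $\partial\nu(K)$ has class $p\lambda+q\mu$ with $p>0$, then $q/p\geq c^+(K)$.
\end{theorem}

Equality holds for two parallel copies of $K$ with linking number $c^+(K)$.

To prove the theorem, choose a positive word $\beta$ for $L$ with the least possible number $n$ of strands. Its crossings occur at distinct times in $\R/\Z$. We view the diagram so that at each letter $\sigma_i$ the strand going from position $i$ to position $i+1$ is on top.

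An \emph{overpass} is a maximal sequence of consecutive overcrossings along $L$. We lift their times to $t_1<\cdots<t_k$ in $\R$, and write $t_0$ and $t_{k+1}$ for the times of the preceding and the following undercrossing.

\begin{lemma}
\label{lemma:minimal}
Every generator occurs in $\beta$ at least twice, and $t_{k+1}-t_0\leq1$ for every overpass.
\end{lemma}
\begin{proof}
Every generator occurs because $L$ is non-split. If $\sigma_i$ occurred once, then $L$ would be a connected sum of closed positive braids on $i$ and $n-i$ strands. This is a closed positive braid on $n-1$ strands.

Suppose $t_{k+1}-t_0>1$, and choose a generic $t$ with $t_0<t<t+1<t_{k+1}$. The part of the overpass between times $t$ and $t+1$ lies above the rest of the diagram and leads from some position $i$ to a position $j>i$. Replace it by an arc that passes, near time $t$, directly over the strands between these two positions. The link does not change, and we get a positive braid on $n-1$ strands.
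\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:FDTC}]
The fiber $\Sigma$ is the Bennequin surface, with disks $D_1,\ldots,D_n$ and one band for each crossing. We name bands and points of $\partial D_i$ by their times.

Let $\Sigma_i$ consist of $D_i$, $D_{i+1}$ and the bands between them. It is the fiber of a torus link on two strands. Consider the periodic map of $\Sigma_i$ that exchanges the two disks and takes each band to the next one. It moves $\partial\Sigma_i$ forward across one band. The monodromy $\phi_i$ of $\Sigma_i$ is this map followed by sliding the boundary back inside a collar. Thus, up to isotopy relative to the endpoints:
\begin{itemize}
\item[$(*)$] Let $\gamma$ be a chord of $D_i$ from $x$ to $x'$, and let $s$ and $s'$ be the first bands of $\Sigma_i$ after $x$ and $x'$. If $s=s'$, then $\phi_i(\gamma)=\gamma$. Otherwise $\phi_i(\gamma)$ runs from $x$ across the band $s$, along a chord of $D_{i+1}$, and back across the band $s'$ to $x'$.
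\end{itemize}

The surface $\Sigma$ is an iterated Murasugi sum of the $\Sigma_i$. So its monodromy is a product in which each $\phi_i$, extended by the identity, occurs once \cite{Sta,Ga}. All such products are conjugate, because $\phi_i$ and $\phi_j$ commute for $|i-j|\geq2$. We may therefore take $\phi=\phi_1\circ\cdots\circ\phi_{n-1}$.

Consider an overpass of $K$ that starts at position $l$. Then the crossings $t_0$ and $t_1$ are letters $\sigma_l$. For $0\leq j\leq k$, let $x_j\in\partial D_{l+j}$ be a point of $K$ between the times $t_j$ and $t_{j+1}$. Fix a small $\varepsilon>0$, and let $\gamma_j$ be the chord of $D_{l+j}$ from $x_j$ to the point at time
\[ t_0-\varepsilon\quad\text{if }j=0,\qquad t_0+\varepsilon\quad\text{if }j\geq1 .\]
Since $t_{k+1}-t_0\leq1$, the chord $\gamma_j$ separates the feet of the bands $t_j$ and $t_{j+1}$ in its disk. If it cut a disk off $\Sigma$, that disk would contain one of these bands, whose cocore would then separate $\Sigma$. This is impossible, as every generator occurs at least twice. So $\gamma_j$ is essential.

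Following $K$, we lift the starting points of all these arcs in their natural order to $\widetilde K$. Write $[\gamma_j]\in\mathcal B$ for the line on which the lift of $\gamma_j$ ends. We claim that
\begin{equation}
\label{eqn:chain}
\widetilde\phi\,[\gamma_j]\leq[\gamma_{j+1}]\qquad(0\leq j<k).
\end{equation}
Put $i=l+j$. The maps $\phi_{i+1},\ldots,\phi_{n-1}$ fix $\gamma_j$, and the maps $\phi_1,\ldots,\phi_{i-1}$ are the identity on $D_{i+1}$. In $(*)$ we have $s=t_{j+1}$.

If $j=0$, then $s'=t_0$. Sliding both endpoints of $\phi_i(\gamma_0)$ forward along $\partial\Sigma$ across one band turns this arc into $\gamma_1\subset D_{i+1}$. So \eqref{eqn:chain} holds with equality.

If $j\geq1$, then $t_0+\varepsilon<s'\leq t_{j+1}$. The arc $\phi(\gamma_j)$ meets $D_{i+1}$ at most in the chord from $t_{j+1}$ to $s'$. Both ends of this chord lie on the same side of $\gamma_{j+1}$. So $\phi(\gamma_j)$ is disjoint from $\gamma_{j+1}$ and starts earlier, which proves \eqref{eqn:chain}.

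Let $\gamma_0'$ be the first arc of the next overpass of $K$. It is isotopic to the cocore of the band that precedes this overpass. That cocore is disjoint from $\gamma_k$ and starts later, so $[\gamma_k]\leq[\gamma_0']$.

Going once around $K$ and combining these inequalities, we get $\widetilde\phi^{\,m}[\gamma_0]\leq T[\gamma_0]$, where $m$ is the number of overcrossings on $K$. This number is $r$ plus the number of self-crossings of $K$, so $m\geq c^+(K)+r$. The two assertions now follow from (T1) and (T2).
\end{proof}

\section{Positivity criterion for pseudo-Anosov braids}
\label{Section:criterion}

\subsection{Garside theory and curve diagrams}

Write $\alpha\preceq\alpha'$ if $\alpha^{-1}\alpha'$ is positive. This is a left-invariant lattice order on the braid group \cite{EM}. The following fact is known; compare \cite{LL}.

\begin{lemma}
\label{lemma:Garside}
If there is $N$ such that $\Delta^N\alpha^k$ is positive for all $k\geq0$, then $\alpha$ is conjugate to a positive braid.
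\end{lemma}
\begin{proof}
The meets $1\wedge\alpha\wedge\cdots\wedge\alpha^k$ decrease and are bounded below by $\Delta^{-N}$. Considering exponent sums, we see that they stabilize at $x=\bigwedge_{k\geq0}\alpha^k$. Then $\alpha x=\bigwedge_{k\geq1}\alpha^k\succeq x$, so $x^{-1}\alpha x$ is positive.
\end{proof}

Let $Q\subset\R\subset\C$ be the set of punctures and let $E$ be the segment from the first puncture to the last. Let $\psi_t$, $0\leq t\leq1$, be an isotopy of $\C$ from the identity with $\psi_1(Q)=Q$, tracing a braid $\alpha$. Assume that $\psi_1(E)$ is piecewise smooth without cusps. If $\psi_1(z)$ is a smooth point of this arc, the \emph{turning} at $z$ is the limit, as $z'\to z$ in $E$, of the total change of $\arg(\psi_t(z')-\psi_t(z))$.

The next lemma is one half of a theorem of Wiest \cite{Wie}. We give a proof, since our arc need not be reduced.

\begin{lemma}
\label{lemma:turning}
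If the turning is everywhere at least $-N\pi$ for an integer $N$, then $\Delta^N\alpha$ is positive.
\end{lemma}
\begin{proof}
Round the corners and perturb the arc so that it has finitely many vertical tangencies, all of them folds. The folds cut the arc into segments. Label each segment by the integer nearest to its turning divided by $\pi$. The labels are at least $-N$, and adjacent labels differ by one. We read braids by projecting to the real axis, so an isotopy that moves points vertically changes neither the braid nor the labels.

Suppose that there is a fold, and let $S$ be a segment with the largest label. Let $I$ be an interval slightly larger than the projection of $S$. After a vertical isotopy, the rectangle $I\times[-1,1]$ meets the arc in one graph $x=F(y)$, which consists of $S$ and short pieces of the adjacent segments. As the label of $S$ is maximal, $F'<0$ on $S$ and $F'>0$ on the adjacent pieces.

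Choose $\xi(x)$ positive in the interior of $I$ and zero elsewhere. Choose $\zeta(y)$ with $\zeta'>0$ on $(-1,1)$ and $\zeta'=0$ elsewhere. Apply the flow of $\zeta(y)\xi(x)\partial_x$ for a time $s$. In a coordinate in which $\xi\partial_x$ is the unit vector field, the graph becomes $x=F(y)+s\zeta(y)$. For large $s$ it has no fold, so $S$ merges with its neighbors and takes their label. Outside the rectangle the flow preserves the vertical direction, so no other folds or labels change.

When two punctures have the same abscissa, the upper one moves to the right at least as fast as the lower one. So during this isotopy the punctures trace the inverse of a positive braid.

Repeating this, we reach an arc without folds, with a label $j\geq-N$. The whole isotopy then traces $\Delta^j$. Hence $\alpha=\Delta^j\beta$ with $\beta$ positive.
\end{proof}

\subsection{Rotation along periodic orbits}

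Let $\alpha$ be a pseudo-Anosov braid. Realize its pseudo-Anosov map $\psi$ on $\C$ so that it is affine for the flat metric of a rational quadratic differential. Let $Z$ be the finite set of punctures and singularities, and call the other points \emph{regular}.

After a compactly supported smooth change of coordinates, we may assume that $Q\subset\R$, that $E\cap Z=Q$, and that near each puncture $E$ consists of straight rays of the flat metric. Then each $\psi^k(E)$ is piecewise smooth without cusps. Replacing $\alpha$ by a conjugate, choose an isotopy $\psi_t$ from the identity to $\psi$ that traces $\alpha$, and extend it by $\psi_{t+1}=\psi_t\circ\psi$.

For a regular point $z$, let $\rho_k(z)$ be the limit of the total change of $\arg(\psi_t(z')-\psi_t(z))$ over $0\leq t\leq k$, as $z'\to z$ along the unstable leaf. If $z$ is periodic with period $p$, we call $\rho_p(z)\in\pi\Z$ the \emph{rotation} of its orbit.

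\begin{proposition}
\label{proposition:criterion}
If every regular periodic orbit of $\psi$ has non-negative rotation, then $\alpha$ is conjugate to a positive braid.
\end{proposition}
\begin{proof}
Let $\vartheta$ be the angle of the unstable line field. The function $\rho_k$ is a continuous real lift of $\vartheta\circ\psi^k-\vartheta$, and $\rho_k=\sum_{i<k}\rho_1\circ\psi^i$.

Fix a Markov partition of $\psi$ \cite{FLP}. On each of its rectangles a continuous lift of $\vartheta$ is bounded, since near a point of $Z\cup\{\infty\}$ the rectangle is a sector. The points with a given itinerary $R_0,\ldots,R_k$ form a subrectangle of $R_0$ that $\psi^k$ maps into $R_k$. So the oscillation of $\rho_k$ on this subrectangle is bounded, independently of $k$ and of the itinerary. In particular $\rho_1$ is bounded.

The transition matrix is irreducible. So every itinerary can be closed up by adding a bounded number of letters. We include among them a fixed word whose subrectangle misses $Z\cup\{\infty\}$. This gives a regular periodic point $z'$ in the subrectangle of $R_0,\ldots,R_k$, with $\psi^{k'}(z')=z'$ and $k'-k$ bounded. By hypothesis $\rho_{k'}(z')\geq0$. It follows that $\rho_k(z)$ is bounded below, uniformly in $k$ and in the regular point $z$.

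The derivative of $\psi^k$ at $z$ is linear, so the turnings of two tangent directions at $z$ differ by less than $\pi$. Hence the turning of $E$ under $\psi_t$, $0\leq t\leq k$, is uniformly bounded below as well. Lemmas \ref{lemma:turning} and \ref{lemma:Garside} complete the proof.
\end{proof}

\section{Pattern of a braided satellite positive braid link}
\label{Section:pattern}

We can now combine the three previous sections.

\begin{theorem}[Positivity of the pattern]
\label{theorem:pattern}
Let $V$ be a neighborhood of a non-trivial knot $C$, and let $\ell$ be a closed braid in $V$ that is a positive braid link in $S^3$. Then the pattern of $\ell$ contains at least $f(C)$ full twists. If the pattern is periodic, it contains at least $c^+(C)$ full twists.
\end{theorem}
\begin{proof}
We use induction on the number of strands, for all $C$ at once. For one strand there is nothing to prove. Otherwise $C$ is a positive braid knot by Proposition \ref{proposition:companion}. Put $k=f(C)$ and let $\alpha$ be the braid of $\ell$ in the $k$-framing.

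\emph{The periodic case.} The link $\ell$ is a union of fibers of a Seifert fibration of $V$ with regular fiber $p\lambda+q\mu$, where $p>0$. Let $\ell'=\ell$ if the core $C$ is a component of $\ell$, which we can arrange when $p=1$. Otherwise let $\ell'=\ell\cup C$. By Proposition \ref{proposition:pattern-orbit}, $\ell'$ is a positive braid link.

By Lemma \ref{lemma:cone}, its Nielsen-Thurston flow runs in $V\setminus\nu(\ell')$ along the Seifert fibers, in the direction of positive winding. So the closed orbits around the component $C$ have class $p\lambda+q\mu$, and Theorem \ref{theorem:FDTC} gives $q/p\geq c^+(C)$. In the $c^+(C)$-framing, $\ell$ is thus traced by a rigid rotation through a non-negative angle. Such a rotation has only positive crossings. Since $c^+(C)\geq f(C)$, both assertions follow.

\emph{The pseudo-Anosov case.} Let $\omega\subset V$ be traced by a regular periodic orbit of $\alpha$ with period $p$ and rotation $\rho$. Let $e$ be the exponent sum of $\omega$ in the $k$-framing. By Proposition \ref{proposition:pattern-orbit}, $\ell\cup\omega$ is a positive braid link. Its pattern is pseudo-Anosov, with the same map as $\alpha$.

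Apply Lemma \ref{lemma:cone} and Theorem \ref{theorem:cones} (iii) to $\ell\cup\omega$. They show that in $V$ the Nielsen-Thurston flow of this link is the suspension of that map. So the unstable directions along $\omega$ trace a closed orbit on $\partial\nu(\omega)$, which runs in the direction of $\omega$. They make $\rho/2\pi$ turns relative to the blackboard framing, so this orbit has slope $p^2k+e+\rho/2\pi$. By Theorem \ref{theorem:FDTC}, \eqref{eqn:c-plus} and Lemma \ref{lemma:framing},
\[ p^2k+e+\frac{\rho}{2\pi}\ \geq\ c^+(\omega)\ \geq\ f(\omega)\ \geq\ p^2k+e .\]
Thus $\rho\geq0$. By Proposition \ref{proposition:criterion}, $\alpha$ is conjugate to a positive braid.

\emph{The reducible case.} Take $V'$, $K$, $\alpha_{\rm ext}$ and $\alpha_{\rm int}$ as in Section \ref{Section:reducible}. By Proposition \ref{proposition:companion}, $(\ell\setminus V')\cup K$ is a positive braid link. So $\alpha_{\rm ext}$ is conjugate to a positive braid by induction.

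The sublink $\ell\cap V'$ is also a positive braid link. By induction, applied to the companion $K$, it is conjugate to a positive braid in the $f(K)$-framing. By Lemma \ref{lemma:framing} the blackboard framing of $K$ is at most $f(K)$, so $\alpha_{\rm int}$ is conjugate to a positive braid too. Hence so is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} (a) $\Rightarrow$ (b)]
The link $C_P$ is non-split. Applying Proposition \ref{proposition:companion} to the non-trivial patterns one after another shows that $C$ is a positive braid link. The part of $C_P$ in the neighborhood of $C_i$ is a positive braid link, so Theorem \ref{theorem:pattern} gives the condition on each non-trivial $P_i$. For a trivial $P_i$ the condition is empty.
\end{proof}

\begin{proof}[Proof of the `only if' part of Theorem \ref{theorem:cable}]
The knot $C$ is a positive braid knot by Proposition \ref{proposition:companion}. The pattern $(\sigma_1\cdots\sigma_{p-1})^q$ is periodic, so it contains at least $c^+(C)$ full twists by Theorem \ref{theorem:pattern}. Comparing exponent sums gives $q\geq p\,c^+(C)$.
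\end{proof}

The braid index entered the proof only through Williams' theorem in Lemma \ref{lemma:framing}. This identifies what is missing when $b^+(C)>b(C)$.

\begin{proposition}
\label{proposition:equivalence}
Question \ref{question:index} has a positive answer if and only if, in Theorem \ref{theorem:pattern}, the pattern always contains at least $c^+(C)$ full twists.
\end{proposition}
\begin{proof}
If the answer is positive, then Lemma \ref{lemma:framing} holds for positive braid knots with $c^+$ in place of $f$. The proof of Theorem \ref{theorem:pattern} applies the lemma only to positive braid knots, so it goes through with $c^+$ in place of $f$.

Conversely, assume the stronger form of Theorem \ref{theorem:pattern}. Let $K$ and $C$ be as in Question \ref{question:index}, and put $k=c^+(C)$. In the $k$-framing $K$ is a positive braid, say with $e$ crossings. So $K$ is the closure of a positive braid with $p\,b^+(C)$ strands and $p^2k+e$ crossings.

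Two parallel copies of $K$ with linking number $c^+(K)$ form a positive braid link. By assumption this closed braid in $V$ is conjugate to a positive braid in the $k$-framing. Its $p$-th power is a pure braid in which two parallel strands have linking number $c^+(K)-p^2k-e$. This number is therefore non-negative, and \eqref{eqn:c-plus} gives $b^+(K)\geq p\,b^+(C)$.
\end{proof}

\begin{thebibliography}{dPLP}

\bibitem[AF]{AF}
D.\ Asimov and J.\ Franks,
{\em Unremovable closed orbits.}
Geometric dynamics (Rio de Janeiro, 1981), Lecture Notes in Math. 1007, 22--29.

\bibitem[Be]{Be}
D.\ Bennequin,
{\em Entrelacements et \'equations de Pfaff.}
Ast\'erisque 107--108 (1983), 87--161.

\bibitem[BW]{BW}
J.\ Birman and R.\ F.\ Williams,
{\em Knotted periodic orbits in dynamical systems. II. Knot holders for fibered knots.}
Contemp. Math. 20 (1983), 1--60.

\bibitem[Bo]{Bo}
P.\ Boyland,
{\em Isotopy stability of dynamics on surfaces.}
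Contemp. Math. 246 (1999), 17--45. arXiv:math/9904160.

\bibitem[dP]{dP}
T.\ de Paiva,
{\em Satellite knots that cannot be represented by positive braids with full twists.}
arXiv:2211.12816.

\bibitem[dPLP]{dPLP}
T.\ de Paiva, Y.\ Liu, and P.\ Piccione,
{\em Satellite links with multiple full twists and single-twist companions.}
arXiv:2605.27688.

\bibitem[EN]{EN}
D.\ Eisenbud and W.\ Neumann,
{\em Three-dimensional link theory and invariants of plane curve singularities.}
Ann. of Math. Stud. 110, Princeton University Press, 1985.

\bibitem[EM]{EM}
E.\ El-Rifai and H.\ Morton,
{\em Algorithms for positive braids.}
Quart. J. Math. Oxford Ser. (2) 45 (1994), 479--497.

\bibitem[FLP]{FLP}
A.\ Fathi, F.\ Laudenbach, and V.\ Po\'enaru,
{\em Thurston's work on surfaces.}
Math. Notes 48, Princeton University Press, 2012.

\bibitem[FW]{FW}
J.\ Franks and R.\ F.\ Williams,
{\em Braids and the Jones polynomial.}
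Trans. Amer. Math. Soc. 303 (1987), 97--108.

\bibitem[Fr1]{Fr1}
D.\ Fried,
{\em Fibrations over $S^1$ with pseudo-Anosov monodromy.}
Expos\'e 14 in \cite{FLP}.

\bibitem[Fr2]{Fr2}
D.\ Fried,
{\em The geometry of cross sections to flows.}
Topology 21 (1982), 353--371.

\bibitem[Ga]{Ga}
D.\ Gabai,
{\em The Murasugi sum is a natural geometric operation. II.}
Contemp. Math. 44 (1985), 93--100.

\bibitem[GVV]{GVV}
R.\ Ghrist, J.\ B.\ van den Berg, and R.\ Vandervorst,
{\em Morse theory on spaces of braids and Lagrangian dynamics.}
Invent. Math. 152 (2003), 369--432.

\bibitem[GW]{GW}
J.\ Gonz\'alez-Meneses and B.\ Wiest,
{\em On the structure of the centralizer of a braid.}
Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 729--757.

\bibitem[Ha]{Ha}
T.\ Hall,
{\em Unremovable periodic orbits of homeomorphisms.}
Math. Proc. Cambridge Philos. Soc. 110 (1991), 523--531.

\bibitem[HKM]{HKM}
K.\ Honda, W.\ Kazez, and G.\ Mati\'c,
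{\em Right-veering diffeomorphisms of compact surfaces with boundary.}
Invent. Math. 169 (2007), 427--449.

\bibitem[It]{It}
T.\ Ito,
{\em Satellite fully positive braid links are braided satellite of fully positive braid links.}
arXiv:2402.01129.

\bibitem[IK]{IK}
T.\ Ito and K.\ Kawamuro,
{\em Essential open book foliations and fractional Dehn twist coefficient.}
Geom. Dedicata 187 (2017), 17--67.

\bibitem[Kr]{Kr}
S.\ Krishna,
{\em Taut foliations, braid positivity, and unknot detection.}
arXiv:2312.00196.

\bibitem[LL]{LL}
E.-K.\ Lee and S.-J.\ Lee,
{\em Translation numbers in a Garside group are rational with uniformly bounded denominators.}
J. Pure Appl. Algebra 211 (2007), 732--743.

\bibitem[Le]{Le}
L.\ Lewark,
{\em The second coefficient of the Alexander polynomial as a satellite obstruction.}
C. R. Math. 363 (2025), 7--11.

\bibitem[Sc]{Sc}
H.\ Schubert,
{\em Knoten und Vollringe.}
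Acta Math. 90 (1953), 131--286.

\bibitem[Sta]{Sta}
J.\ Stallings,
{\em Constructions of fibred knots and links.}
Proc. Sympos. Pure Math. 32, Part 2 (1978), 55--60.

\bibitem[St1]{St1}
A.\ Stoimenow,
{\em On the crossing number of positive knots and braids and braid index criteria of Jones and Morton-Williams-Franks.}
Trans. Amer. Math. Soc. 354 (2002), 3927--3954.

\bibitem[St2]{St2}
A.\ Stoimenow,
{\em Properties of closed 3-braids.}
arXiv:math/0606435.

\bibitem[Th]{Th}
W.\ Thurston,
{\em A norm for the homology of 3-manifolds.}
Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem[Wie]{Wie}
B.\ Wiest,
{\em How to read the length of a braid from its curve diagram.}
Groups Geom. Dyn. 5 (2011), 673--681.

\bibitem[Wil]{Wil}
R.\ F.\ Williams,
{\em The braid index of generalized cables.}
Pacific J. Math. 155 (1992), 369--375.

\end{thebibliography}
\end{document}
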